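\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Triple junctions and the size of convex differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B11, 26B25, 14M25}

\begin{abstract}
We show that a continuous piecewise affine function with few pieces need not be a difference of two convex functions with few pieces. For $n\ge 27$ and $q\ge n^6$ we construct a function on $\R^n$, affine on each of at most $q$ cells of a polyhedral complex, such that both terms of every convex decomposition have at least $q^{(\log_3 n-15)/12}$ pieces. This answers in the negative the question of Brandenburg, Grillo and Hertrich whether a bound polynomial in $n$ and $q$ holds. It also excludes every bound $C(n)q^{\gamma}$ with $\gamma$ independent of $n$. The function records the position of the point where three planar convex functions with affinely independent slopes coincide, and the proof rests on a partial converse to a formula resembling the explicit function theorem of Kitagawa and McCann. As a second application we obtain complete simplicial fans, with only three more rays than their dimension, all of whose regular refinements have superpolynomially many cones.
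\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Every continuous piecewise affine function $F$ on $\R^n$ can be written as $g-h$ with $g$ and $h$ convex and piecewise affine \cite{Melzer86,KripfganzSchulze87}. Such decompositions are used to minimize $F$, to represent it by a neural network, and to express it as a tropical rational function. In each case the cost depends on the number of pieces of $g$ and $h$. The classical construction extends every crease of $F$ to a whole hyperplane. If $F$ has $q$ pieces, it yields a decomposition with at most $q^{2n+1}$ pieces; see Hertrich, Basu, Di Summa and Skutella \cite{HBDS23}. Minimal decompositions were studied by Tran and Wang \cite{TranWang24}, chiefly in the plane, and by Brandenburg, Grillo and Hertrich \cite{BGH25} relative to a fixed polyhedral complex. The latter authors ask:
\begin{quote}
Is there always a decomposition in which the number of pieces of $g$ and $h$ is bounded by a polynomial in $n$ and $q$?
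\end{quote}
Here the pieces of $F$ are the full-dimensional cells of a polyhedral complex, so they must meet face to face. We know of no earlier superpolynomial lower bound.

We prove that the answer is no. By Theorem \ref{thm: main}, the best exponent of $q$ in dimension $n$ is at least $(\log_3 n-15)/12$. It therefore tends to infinity with $n$, even if the constant in front may depend arbitrarily on $n$. Taking $q=n^6$ gives functions with polynomially many pieces whose decompositions need $n^{c\log n}$ pieces. We do not determine the best exponent, which lies between this logarithmic bound and $2n+1$.

Our geometric description of the example follows the work of Kitagawa and McCann on discontinuities of optimal transport maps \cite{KitagawaMcCann19}, which builds on Zaj\'i\v cek \cite{Zajicek79} and Alberti \cite{Alberti94}. Their explicit function theorem \cite[Theorem 2.3]{KitagawaMcCann19} concerns two convex functions whose slopes are separated by a slab. It describes the set where they agree as the graph of a difference of two convex functions. These are obtained by evaluating a partial Legendre transform of the envelope at two slopes lying in the gap. For polyhedral data this decomposition is small. When more functions meet, they replace separation by affine independence of the sets of slopes, and show that the common tear is still locally parameterized by convex differences \cite[\S 5]{KitagawaMcCann19}. In that case no formula is given.

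We take three convex functions on the plane, with affinely independent slopes, and study their triple junction as a function of their intercepts. Affine independence makes this function piecewise linear on a fan with few cones. The Legendre transform formula still works if some slope lies in all the triangles formed by one slope of each function. Our main tool, Theorem \ref{thm: splitting}, reverses this: \emph{every} convex decomposition singles out a slope at which it behaves like such a formula. We arrange the triangles so that any slope misses a large subfamily of them. The decomposition must then contain two disjoint parts, each of which handles a large subproblem of the same kind, and the argument repeats.

Several ingredients are classical. Our cones are the complementary cones of a generalized linear complementarity problem \cite{SamelsonThrallWesler58,CottleDantzig70}. The distinguished slope is the Gale dual of a height function, familiar from the theory of regular triangulations \cite{BFS90,DRS10}. The cyclic obstruction is of the same kind as in the twisted prism, the standard non-regular triangulation. What is new is the use of this obstruction at all scales to bound the size of arbitrary refinements, and its transfer to a fixed dimension.

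Section \ref{sec: junction} introduces the junction function and the explicit formula. Section \ref{sec: splitting} proves the splitting theorem. In Section \ref{sec: differences} we deduce the lower bound for convex differences, and in Section \ref{sec: fans} a lower bound for regular refinements of fans. An appendix shows that if the pieces of $F$ need not meet face to face, a much simpler example gives an exponential lower bound. All proofs are self-contained.

We write $e_1,e_2,e_3$ for the standard basis of $\R^3$ and $z^i$ for the coordinates of $z\in\R^3$, with the index $i$ read in $\Z_3:=\Z/3\Z$. For a finite set $A$, the standard basis of $\R^A$ is $\{E_r\}_{r\in A}$, the coordinates of $x\in\R^A$ are $x_r$, and $\partial_r$ is the derivative along $E_r$. If $B\subset A$, we regard $\R^B$ as a coordinate subspace of $\R^A$. The set of nonnegative combinations of the vectors in $S$ is $\cone S$.

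\section{An explicit formula for triple junctions}\label{sec: junction}

We begin by fixing how pieces are counted.

\begin{defin}[Pieces]\label{def: pieces}
A \emph{polyhedral complex} is a finite family of convex polyhedra, closed under taking faces, in which any two members are disjoint or meet in a common face. A continuous function $F:\R^n\to\R$ is \emph{piecewise affine with at most $q$ pieces} if it is affine on each member of a polyhedral complex which covers $\R^n$ and has at most $q$ members of dimension $n$. The \emph{components} of $F$ are the affine functions with which it agrees on some nonempty open set. Their number is denoted by $\#F$.
\end{defin}

Clearly $\#F\le q$. A convex piecewise affine function $g$ is the maximum of its components, and $\#g$ is its least possible number of pieces.

Let $A$ be the disjoint union of three finite nonempty sets $A_1,A_2,A_3$, and give each $r\in A$ a \emph{slope} $a_r>0$. The slopes need not be distinct. Set
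\[
v_r:=e_i+a_re_{i+1}\quad\text{for } r\in A_i,\qquad Vz:=(\ip{v_r}{z})_{r\in A}\in\R^A\quad\text{for } z\in\R^3 .
\]
A \emph{slack} is a vector $s\in[0,\infty)^A$ with at least one zero entry in each $A_i$. A \emph{triple} is an element $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of $A_1\times A_2\times A_3$.

\begin{lem}[The junction function]\label{lem: junction}
Each $x\in\R^A$ has exactly one representation $x=Vz-s$ with $z=z(x)\in\R^3$ and $s=s(x)$ a slack. The sets
\[
C_\alpha:=\{x\in\R^A\mid s(x)_{\alpha_1}=s(x)_{\alpha_2}=s(x)_{\alpha_3}=0\},
\]
indexed by the triples, are the full-dimensional members of a polyhedral complex of cones covering $\R^A$. On $C_\alpha$ the map $z$ agrees with a linear map $z_\alpha$, and the \emph{junction function} $f(x):=z^1(x)$ is given there by
\begin{equation}\label{eq: f on cones}
f(x)=\frac{x_{\alpha_1}-a_{\alpha_1}x_{\alpha_2}+a_{\alpha_1}a_{\alpha_2}x_{\alpha_3}}{1+a_{\alpha_1}a_{\alpha_2}a_{\alpha_3}} .
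\end{equation}
Moreover, a convex set with nonempty interior on which $f$ is affine lies in a single $C_\alpha$.
\end{lem}

\begin{proof}
The vector $Vz-x$ is a slack if and only if
\begin{equation}\label{eq: system}
z^i=u_i(z^{i+1})\quad\text{for all } i\in\Z_3,\qquad\text{where } u_i(t):=\max_{r\in A_i}(x_r-a_rt).
\end{equation}
Each $u_i$ is continuous and decreasing, hence so is $u_1\circ u_2\circ u_3$. This composition has exactly one fixed point, so \eqref{eq: system} has exactly one solution.

The vectors $v_{\alpha_1},v_{\alpha_2},v_{\alpha_3}$ have determinant $1+a_{\alpha_1}a_{\alpha_2}a_{\alpha_3}>0$. Hence $(z,s)\mapsto Vz-s$ is a linear isomorphism from $\R^3\times\R^{A\setminus\{\alpha_1,\alpha_2,\alpha_3\}}$ onto $\R^A$, and $C_\alpha$ is the image of $\{s\ge0\}$. Its faces are obtained by setting further entries of $s$ to zero. By uniqueness of the representation, two faces of any two of these cones meet in a common face. Solving the equations $\ip{v_{\alpha_i}}{z}=x_{\alpha_i}$ gives $z_\alpha$ and \eqref{eq: f on cones}.

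The linear function in \eqref{eq: f on cones} depends on exactly the three coordinates in $\alpha$, so different triples give different functions. A convex set with nonempty interior which lies in no single cone contains open subsets of two different cones. Thus $f$ is not affine on it.
\end{proof}

In particular $z$ and $f$ are continuous and positively homogeneous, and
\begin{equation}\label{eq: translation}
f(Vz_0+x)=f(Vz_0)+f(x)\qquad\text{for all } z_0\in\R^3,\ x\in\R^A.
\end{equation}

\begin{rmk}[Three convex functions on the plane]\label{rmk: geometry}
The points $P_r:=v_r/(1+a_r)$, $r\in A_i$, lie on the open side $]e_i,e_{i+1}[$ of a triangle. No line meets all three open sides, so these three sets are affinely independent in the sense of \cite{KitagawaMcCann19}. Write $z=\eta\,(1,1,1)-\xi$, where $\xi$ lies in the plane $\xi^1+\xi^2+\xi^3=0$. Then \eqref{eq: system} says that the three convex functions
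\[
\xi\mapsto\max_{r\in A_i}\Big(\frac{x_r}{1+a_r}+\ip{P_r}{\xi}\Big),\qquad i\in\Z_3,
\]
take the common value $\eta$ at $\xi$. So $z(x)$ encodes their triple junction and its height.
\end{rmk}

The next proposition is the analogue for three functions of the formula of Kitagawa and McCann. It is not used in the proofs below, but it explains them.

\begin{prop}[A common slope yields an explicit decomposition]\label{prop: explicit}
Suppose $c\in\R^3$ is interior to $\cone\{v_{\alpha_1},v_{\alpha_2},v_{\alpha_3}\}$ for every triple $\alpha$. Then
\[
\ip{c}{z(x)}=\max_\alpha\,\ip{c}{z_\alpha(x)},
\]
and $f$ is a difference of two convex functions with at most $|A_1||A_2||A_3|$ pieces each.
\end{prop}

\begin{proof}
Given $\alpha$, write $c=\sum_i\lambda_iv_{\alpha_i}$ with $\lambda_i>0$. Then
\[
\ip{c}{z(x)}=\sum_i\lambda_i\big(x_{\alpha_i}+s(x)_{\alpha_i}\big)\ge\sum_i\lambda_ix_{\alpha_i}=\ip{c}{z_\alpha(x)},
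\]
with equality for $x\in C_\alpha$. The same applies to $c+\epsilon e_1$ for small $\epsilon>0$, and $\epsilon f=\ip{c+\epsilon e_1}{z}-\ip{c}{z}$.
\end{proof}

If $c$ is scaled to lie in the triangle of Remark \ref{rmk: geometry}, then $-\ip{c}{z(x)}$ is the Legendre transform, in $\xi$ and at the slope $c$, of the envelope of the three functions. For two separated families of slopes on a line, a common slope always exists. For three families in the plane it need not, and from now on we use slopes for which it is far from existing.

\begin{defin}[The cyclic family]\label{def: cyclic}
For a finite nonempty set $J\subset\Z$, let $A(J):=\Z_3\times J$ and $A_i:=\{i\}\times J$, with slopes
\[
a_{1,j}:=5^j,\qquad a_{2,j}:=5^j,\qquad a_{3,j}:=5^{-2j}.
\]
The corresponding junction function on $\R^{A(J)}$ is denoted by $f_J$.
\end{defin}

\section{Splitting of convex resolutions}\label{sec: splitting}

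It is convenient to replace the pair $g,h$ by a single convex function whose cells refine the pieces of $F$.

\begin{defin}[Resolutions]\label{def: resolution}
Let $G$ be a finite nonempty set of affine functions on $\R^n$. For $p\in\R^n$, let $G(p)$ be the set of $\ell\in G$ for which $\ell(p)$ is largest. The \emph{cell} of $\ell\in G$ is the convex set $\{p\mid \ell\in G(p)\}$. We say that $G$ \emph{resolves} $F$, or is a \emph{resolution} of $F$, if $F$ is affine on every cell.

Let $\emptyset\ne K\subset J$. A set of affine functions on $\R^{A(J)}$ \emph{controls} $K$ if it has a subset whose linear parts, restricted to $\R^{A(K)}$, resolve $f_K$.
\end{defin}

The following theorem is the heart of the paper. Its proof comes after three lemmas.

\begin{thm}[Splitting]\label{thm: splitting}
Suppose $|J|\ge4$ and $G$ resolves $f_J$. Then there are an index $r=(i,j)\in A(J)$, a set $K\subset J\setminus\{j\}$ with $|K|\ge(|J|-3)/3$, subsets $G',G''\subset G$, and numbers $\sigma'\ne\sigma''$ such that
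\begin{align*}
&G'\text{ controls }K, &&\partial_r\ell=\sigma'\quad\text{for all }\ell\in G',\\
&G''\text{ controls }J\setminus\{j\}, &&\partial_r\ell=\sigma''\quad\text{for all }\ell\in G''.
\end{align*}
\end{thm}

We will often choose points in the following way. Given $G$ and an affine subspace $S$, call $p\in S$ \emph{generic in $S$} if any two members of $G$ which agree at $p$ agree on all of $S$. The other points of $S$ lie in finitely many proper affine subspaces, so every nonempty relatively open subset of $S$ contains a generic point.

\begin{lem}[Blow-up of a resolution]\label{lem: blowup}
Let $G$ resolve $F:\R^n\to\R$. Let $p\in\R^n$, let $W$ be a linear subspace, and let $\psi:W\to\R$ be positively homogeneous. If $F(p+w)=F(p)+\psi(w)$ for all small $w\in W$, then the linear parts of the members of $G(p)$, restricted to $W$, resolve $\psi$.
\end{lem}

\begin{proof}
Fix $\ell\in G(p)$, and let $Q\subset W$ be the cell of its restricted linear part. This is a convex cone. For small $w$ we have $G(p+w)\subset G(p)$, so if $w\in Q$ is small then $p+w$ lies in the cell of $\ell$. Hence $\psi$ is affine on the intersection of $Q$ with a ball about the origin. By homogeneity it is linear on $Q$.
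\end{proof}

\begin{lem}[Ties reproduce subproblems]\label{lem: ties}
Let $G$ resolve $f_J$ and let $\emptyset\ne K\subset J$. If $s\in[0,\infty)^{A(J)}$ vanishes on $A(K)$, then $G(-s)$ controls $K$.
\end{lem}

\begin{proof}
Increase each entry of $s$ outside $A(K)$ by a small amount. This can only shrink $G(-s)$, so we may assume that these entries are positive.

Given $w\in\R^{A(K)}$, let $\zeta\in\R^3$ and $\tau\in\R^{A(K)}$ be the vector and the slack which represent $w$ in Lemma \ref{lem: junction} applied to $A(K)$. Then $-s+w=V\zeta-\tilde s$ in $\R^{A(J)}$, where
\[
\tilde s_r=\tau_r\quad\text{for } r\in A(K),\qquad \tilde s_r=s_r+\ip{v_r}{\zeta}\quad\text{for } r\notin A(K).
\]
Since $\zeta\to0$ as $w\to0$, the vector $\tilde s$ is a slack for small $w$. Thus $f_J(-s+w)=\zeta^1=f_K(w)$ for such $w$, and $f_J(-s)=0$. Now apply Lemma \ref{lem: blowup}.
\end{proof}

\begin{lem}[Every slope misses a large subfamily]\label{lem: miss}
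Let $|J|\ge4$ and $c\in(0,\infty)^3$. There is $K\subset J$ with $|K|\ge(|J|-3)/3$ and $c\notin\cone\{v_r\mid r\in A(K)\}$.
\end{lem}

\begin{proof}
Set $\rho_i:=c^{i+1}/c^i$, so that $\rho_1\rho_2\rho_3=1$. Call $(i,j)$ \emph{high} if $a_{i,j}>2\rho_i$, and \emph{low} if $a_{i,j}<\rho_i/2$. Two slopes in the same $A_i$ differ by a factor of at least $5$. So for each $i$ there is at most one $j$ such that $(i,j)$ is neither high nor low. Discard these at most three values of $j$.

For each remaining $j$ we have $a_{1,j}a_{2,j}a_{3,j}=1$, so the three indices $(i,j)$ are not all high and not all low. Hence there is $i\in\Z_3$ such that $(i,j)$ is high and $(i-1,j)$ is low. One value of $i$ serves for a set $K$ of at least $(|J|-3)/3$ values of $j$. Fix this $i$, and note that $K\neq\emptyset$.

Suppose $c=\sum_{r\in A(K)}\lambda_rv_r$ with $\lambda_r\ge0$. The coordinates $i+1$ and $i-1$ of this equation give
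\[
\sum_{j\in K}\lambda_{i,j}\,a_{i,j}\le c^{i+1},\qquad \sum_{j\in K}\lambda_{i-1,j}\le c^{i-1}.
\]
The coordinate $i$ then gives
\[
c^i=\sum_{j\in K}\lambda_{i,j}+\sum_{j\in K}\lambda_{i-1,j}\,a_{i-1,j}
\le\frac{c^{i+1}}{\min_{j\in K}a_{i,j}}+c^{i-1}\max_{j\in K}a_{i-1,j}<\frac{c^i}{2}+\frac{c^i}{2},
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: splitting}]
The conclusion depends only on the linear parts of the members of $G$, and it passes from a subset of $G$ to $G$. Choose a point $p_0$ generic in the subspace $\Lambda:=V(\R^3)$. By \eqref{eq: translation} and Lemma \ref{lem: blowup}, the linear parts of the members of $G(p_0)$ resolve $f_J$. We replace $G$ by these linear parts. We also discard the members whose cells have empty interior, which changes neither $g:=\max G$ nor the other cells. Now the members of $G$ are linear and agree on $\Lambda$. By Lemma \ref{lem: junction}, each cell lies in one of the cones $C_\alpha$.

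We first extract a slope from $G$. For $\ell\in G$ and $r\in A(J)$, set
\[
\lambda_\ell(r):=g(-E_r)-\ell(-E_r)\ge0,\qquad c:=\sum_{r\in A(J)}\lambda_\ell(r)\,v_r .
\]
For all $z\in\R^3$ we have
\[
\ip{c}{z}=\sum_{r}g(-E_r)\ip{v_r}{z}+\ell(Vz),
\]
so $c$ does not depend on $\ell$. Let the cell of $\ell$ lie in $C_\alpha$. Since $|J|\ge2$, the vector $E_{\alpha_i}$ is a slack, and it is the slack of $-E_{\alpha_i}$. Therefore $-E_{\alpha_i}\notin C_\alpha$, which forces $\lambda_\ell(\alpha_i)>0$. This holds for each $i$, so $c\in(0,\infty)^3$.

Take $K$ from Lemma \ref{lem: miss}, and put $B:=A(J)\setminus A(K)$. Since $c\notin\cone\{v_r\mid r\in A(K)\}$, for every $\ell\in G$ there is $r\in B$ with $\lambda_\ell(r)>0$. In particular $B\ne\emptyset$. Choose $s\in(0,\infty)^B$ such that $-s$ is generic in $\R^B$, and let $G':=G(-s)$. By Lemma \ref{lem: ties}, $G'$ controls $K$. Pick $\ell_0\in G'$ and $r=(i,j)\in B$ with $\lambda_{\ell_0}(r)>0$, so that $j\notin K$. The members of $G'$ agree on $\R^B$, hence
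\[
\partial_r\ell=\sigma':=\ell_0(E_r)\qquad\text{for all }\ell\in G'.
\]

Finally let $G'':=G(-E_r)$. The vector $E_r$ vanishes on $A(J\setminus\{j\})$, so $G''$ controls $J\setminus\{j\}$ by Lemma \ref{lem: ties}. By definition $\partial_r\ell=\sigma'':=-g(-E_r)$ for all $\ell\in G''$. Since $\sigma'-\sigma''=\lambda_{\ell_0}(r)>0$, the proof is complete.
\end{proof}

Iterating the theorem shows that the gradients in a resolution cannot all be obtained from one vector by changing a few coordinates. Define
\[
m_d:=\tfrac12(3^{d+1}-1),\qquad\text{so that}\quad m_0=1,\quad m_d=3m_{d-1}+1 .
\]

\begin{cor}[Gradients differ in many coordinates]\label{cor: dense}
Let $d\ge0$ and $|J|\ge m_d$, and let $G$ resolve $f_J$. For every $b\in\R^{A(J)}$ there is $\ell\in G$ such that $\partial_r\ell\ne b_r$ for at least $d$ indices $r\in A(J)$.
\end{cor}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $d\ge1$ then $|J|\ge4$, and Theorem \ref{thm: splitting} applies. The sets $K$ and $J\setminus\{j\}$ both omit $j$ and have at least $m_{d-1}$ elements. One of $\sigma',\sigma''$ differs from $b_r$. Let $\tilde G$ be the corresponding one of $G',G''$, and let $\tilde J$ be the set it controls. By the induction hypothesis, some $\ell\in\tilde G$ has a gradient which differs from $b$ in at least $d-1$ coordinates of $A(\tilde J)$. It also differs from $b$ in the coordinate $r\notin A(\tilde J)$.
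\end{proof}

\section{Applications to convex differences}\label{sec: differences}

We can now answer the question of the introduction.

\begin{thm}[No polynomial convex decomposition]\label{thm: main}
Let $n\ge27$ and $q\ge n^6$ be integers. There is a piecewise affine function $F:\R^n\to\R$ with at most $q$ pieces such that, whenever $F=g-h$ with $g$ and $h$ convex and piecewise affine,
\[
\min\{\#g,\#h\}\ge q^{(\log_3n-15)/12}.
\]
Consequently there are no constants $\gamma$ and $C(n)$ such that every function on $\R^n$ with at most $q$ pieces has a convex decomposition with at most $C(n)q^\gamma$ pieces. In particular no bound polynomial in $n$ and $q$ holds.
\end{thm}

We first pass from decompositions to resolutions.

\begin{lem}[Decompositions give resolutions]\label{lem: decomposition}
Suppose $F$ has at most $q$ pieces and $F=g-h$, with $g$ and $h$ convex and piecewise affine. Then $F$ has a resolution with at most $q\min\{\#g,\#h\}$ members.
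\end{lem}

\begin{proof}
Let $G$ be the set of components of the convex function $g+h$. On each cell of $G$ the sum $g+h$ is affine. Since $g$ and $h$ are convex, both are affine there, and so is $F$. As $g+h=F+2h$, each member of $G$ is a component of $F$ plus twice a component of $h$. Thus $|G|\le q\,\#h$. The identity $g+h=2g-F$ gives $|G|\le q\,\#g$ in the same way.
\end{proof}

The example is obtained by adding a convex function of a new variable to each intercept. This only adds terms to the maxima in \eqref{eq: system}, so the number of pieces stays small. A resolution, however, has to keep track of many of these convex functions at once.

Fix integers $d,L\ge1$, and set $m:=m_d$, $J:=\{1,\dots,m\}$ and $A:=A(J)$. Define
\[
\phi(t):=\max_{k\in\{1,\dots,L\}}\Big(kt-\frac{k^2}{2}\Big),\qquad \Phi(y):=(\phi(y_r))_{r\in A},
\]
and
\begin{equation}\label{eq: F}
F_{d,L}(x,y):=f_J\big(x+\Phi(y)\big),\qquad (x,y)\in\R^A\times\R^A=\R^{6m}.
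\end{equation}
Note that $\phi$ is affine with slope $k$ on the interval $|t-k|<1/2$, for $k=1,\dots,L$.

\begin{prop}[Few pieces, large resolutions]\label{prop: lifted}
The function $F_{d,L}$ is piecewise affine with at most $(mL)^3$ pieces. Every resolution $G$ of $F_{d,L}$ satisfies $|G|\ge L^{d/2}$.
\end{prop}

\begin{proof}
Let $\tilde f$ be the junction function for the index sets $A_i\times\{1,\dots,L\}$, where the index $(r,k)$ has slope $a_r$. Define an affine map $T$ by
\[
T(x,y)_{(r,k)}:=x_r+ky_r-\frac{k^2}{2}.
\]
The functions $u_i$ in \eqref{eq: system} are the same for $T(x,y)$ as for $x+\Phi(y)$. Hence $F_{d,L}=\tilde f\circ T$. By Lemma \ref{lem: junction}, $\tilde f$ is linear on the members of a polyhedral complex with $(mL)^3$ maximal cones. The nonempty preimages of its members under $T$ form a polyhedral complex covering $\R^{6m}$. Each full-dimensional member of the new complex is a face of the preimage of a maximal cone, and so equals that preimage. This proves the first assertion.

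Now let $G$ resolve $F_{d,L}$, and fix $\mu\in\{1,\dots,L\}^A$. The set
\[
X_\mu:=\big\{(-\Phi(y),y)\ \big|\ |y_r-\mu_r|<1/2\text{ for all }r\in A\big\}
\]
is relatively open in an affine subspace, whose directions are spanned by the vectors $(-\mu_rE_r,E_r)$. Choose $p\in X_\mu$ generic in this subspace. Any two members $\ell,\ell'$ of $G(p)$ agree on $X_\mu$, so
\begin{equation}\label{eq: pin}
\partial_{y_r}(\ell-\ell')=\mu_r\,\partial_{x_r}(\ell-\ell')\qquad\text{for all } r\in A.
\end{equation}
Also $F_{d,L}(p+(w,0))=f_J(w)$ for all $w\in\R^A$. By Lemma \ref{lem: blowup}, the linear parts in $x$ of the members of $G(p)$ resolve $f_J$. Take any $\ell'\in G(p)$, and apply Corollary \ref{cor: dense} with $b_r=\partial_{x_r}\ell'$. We obtain $\ell\in G(p)$ such that $\partial_{x_r}(\ell-\ell')\ne0$ for at least $d$ indices $r$.

In this way we assign a pair $(\ell,\ell')\in G\times G$ to each $\mu$. By \eqref{eq: pin}, the pair determines $\mu_r$ at every index with $\partial_{x_r}(\ell-\ell')\neq0$. So any one pair is assigned to at most $L^{3m-d}$ of the $L^{3m}$ choices of $\mu$. It follows that $|G|^2\ge L^d$.
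\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $d:=\lfloor\log_3n\rfloor-2\ge1$ and $m:=m_d$, so that $6m=3^{d+2}-3\le n$. Let $L:=\lfloor q^{1/3}/m\rfloor$. Then $(mL)^3\le q$. Since $n\le q^{1/6}$, we have $q^{1/3}/m\ge6q^{1/6}$, and therefore $L\ge q^{1/6}$.

Let $F$ be $F_{d,L}$, regarded as a function on $\R^n$ which does not depend on the last $n-6m$ coordinates. It has at most $q$ pieces. A convex decomposition of $F$ restricts to one of $F_{d,L}$, and restriction does not increase the number of components of a convex function. Lemma \ref{lem: decomposition} and Proposition \ref{prop: lifted} give
\[
\min\{\#g,\#h\}\ge\frac{L^{d/2}}{q}\ge q^{d/12-1}.
\]
As $d>\log_3n-3$, this is the stated bound. Given $\gamma$, fix $n$ with $(\log_3n-15)/12>\gamma$ and let $q\to\infty$ to obtain the remaining assertions.
\end{proof}

\section{Regular refinements of simplicial fans}\label{sec: fans}

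A complete fan is \emph{regular} if it is the normal fan of a polytope. Every complete fan has a regular refinement; for rational fans this is the toric form of Chow's lemma \cite[\S 6.1]{CLS11}. A complete simplicial rational fan with at most two more rays than its dimension is already regular \cite{RossiTerracini18}. With one further ray, all regular refinements can be superpolynomially large.

\begin{thm}[Fans with only large regular refinements]\label{thm: fans}
Let $m=6^k$ with $k\ge1$. There is a complete simplicial rational fan of dimension $3m-3$, with $3m$ rays and $q=m^3$ maximal cones, such that each of its regular refinements has at least $q^{(\log_6q)/18}$ maximal cones.
\end{thm}

\begin{proof}
For $t\ge1$, let $N(t)$ be the least size of a resolution of $f_J$, over all $J$ with $|J|\ge t$. Then $N$ is nondecreasing and $N(1)\ge1$. The sets $G'$ and $G''$ of Theorem \ref{thm: splitting} are disjoint, because $\sigma'\ne\sigma''$. Hence
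\[
N(t)\ge N(t-1)+N\big(\lceil t/3\rceil-1\big)\qquad\text{for all integers } t\ge4 .
\]
This is a recurrence of the type studied by Mahler \cite{Mahler40}. Summing it over $3u<t\le6u$ gives $N(6u)\ge3u\,N(u)$ for all integers $u\ge1$. Therefore
\[
N(6^k)\ge3^k\,6^{k(k-1)/2}\ge6^{k^2/2}=q^{(\log_6q)/18}.
\]

Take $J=\{1,\dots,m\}$ and $\Lambda=V(\R^3)$. By Lemma \ref{lem: junction} and its proof, the cones $C_\alpha/\Lambda$ are the maximal cones of a complete simplicial fan in $\R^{A(J)}/\Lambda$. Its rays are spanned by the classes of the vectors $-E_r$, and it is rational because the slopes are. Suppose the normal fan of a polytope refines it. The vertices of the polytope define linear functions on $\R^{A(J)}$, and each of their cells lies in some $C_\alpha$. These functions resolve $f_J$, so there are at least $N(m)$ vertices.
\end{proof}

\begin{rmk}[Toric varieties]
Under the usual dictionary \cite{CLS11}, Theorem \ref{thm: fans} gives complete $\mathbf{Q}$-factorial toric varieties of Picard number three with $q$ torus-fixed points. Every projective toric modification of such a variety has at least $q^{(\log_6q)/18}$ fixed points.
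\end{rmk}

\appendix
\section{Exponential growth without the face-to-face condition}

One may instead count the pieces of $F$ as convex polyhedra with disjoint interiors, without asking that they form a complex. Theorem \ref{thm: main} still applies to this count, but a direct example then gives more. It makes many creases touch one subspace from different sides, which a complex with few cells does not allow.

\begin{prop}\label{prop: sectors}
Let $k,m\ge1$. There is a continuous function $F$ on $\R^{k+2}$, affine on each of $8m+2$ convex polyhedra which cover $\R^{k+2}$ and have disjoint interiors, such that every decomposition $F=g-h$ into convex piecewise affine functions satisfies
\[
\#h\ge\sum_{i=0}^{k}\binom{m}{i}.
\]
For $k=m$ the right side equals $2^m$.
\end{prop}

\begin{proof}
Let $\lambda_1,\dots,\lambda_m$ be nonconstant affine functions on $\R^k$ whose zero sets are in general position. These hyperplanes divide $\R^k$ into $\sum_{i\le k}\binom mi$ regions. For $x\in\R^k$ and $y=(y_1,y_2)\in\R^2$, set
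\[
\rho_j(y):=\min\{y_1-(j-1)y_2,\ jy_2-y_1\},\qquad F(x,y):=\sum_{j=1}^m\max\{0,\ \rho_j(y)-|\lambda_j(x)|\}.
\]
The sectors $S_j:=\{\rho_j\ge0\}$ have disjoint interiors, and only the $j$th term can be nonzero on $\R^k\times S_j$. Divide $S_j$ into the two sectors on which $\rho_j$ is linear. Divide the product of $\R^k$ with each of these into four polyhedra, according to the position of $\lambda_j(x)$ relative to $-\rho_j(y)$, $0$ and $\rho_j(y)$. Then $F$ is affine on the resulting $8m$ polyhedra. The rest of the space is covered by $\{y_1\le0\}$ and $\{y_1\ge\max(0,my_2)\}$, on which $F=0$.

Suppose $F=g-h$. Let $\lambda_j(x)=0$, and choose $w$ with $\lambda_j(x+w)=1$. For $y$ in the interior of $S_j$ and small $t$, we have $F(x+tw,y)=\rho_j(y)-|t|$. Since $g$ is convex,
\[
h(x+tw,y)+h(x-tw,y)-2h(x,y)\ge2|t|
\]
for small $t$, and then for all $t$ by the convexity of $h$. Letting $y\to0$ shows that $h(\cdot,0)$ is not differentiable at any point of the hyperplane $\{\lambda_j=0\}$. Each component of $h(\cdot,0)$ agrees with it on a convex set, whose interior must therefore lie in a single region. These sets cover $\R^k$, so there are at least as many components as regions.
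\end{proof}

\end{document}
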